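\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[HNN Extensions by Ping-Pong]
{HNN Extensions of von Neumann Algebras by Ping-Pong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs will be given of Ueda's theorems on reduced HNN extensions of arbitrary $\sigma$-finite von Neumann algebras: their existence and characterization, their modular theory, and the location of their central sequences. Neither amalgamated free products nor Fock spaces will be used.
\end{abstract}

\section{Introduction}

The construction of Higman, Neumann and Neumann \cite{HNN} adjoins to a group a letter that conjugates one given subgroup onto another. Ueda \cite{U05} carried it over to von Neumann algebras. His data are $\sigma$-finite von Neumann algebras $D\subseteq N$, a family of embeddings $\theta:D\to N$, and faithful normal conditional expectations $E^N_D$, $E^N_{\theta(D)}$. His two main results are as follows.
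\begin{itemize}
\item[(I)] (\cite[Theorem 3.3]{U05}) There is a unique von Neumann algebra $M$, generated by $N$ and unitaries $u(\theta)$ with $u(\theta)\theta(d)u(\theta)^*=d$, together with a faithful normal conditional expectation onto $N$ that annihilates all reduced words.
\item[(II)] (\cite[Theorem 5.2]{U05}) For a single $\theta$, one has $\{v,u(\theta)\}'\cap M^\omega\subseteq N^\omega$ if $v$ is a unitary in a suitable centralizer of $N$ whose non-zero powers are annihilated by $E^N_D$ and $E^N_{\theta(D)}$, and if a second, auxiliary unitary exists.
\end{itemize}
We will prove both from standard facts on von Neumann algebras, and (II) without the auxiliary unitary.

In \cite{U05}, the algebra $M$ is found inside a corner of an amalgamated free product, so that (I) rests on the construction and the modular theory of such products \cite{U99}. The proof of (II) is carried out in the ambient free product, and uses five families of words, an ultraproduct Hilbert space and approximation by analytic elements. Ueda \cite{U08} later showed that $M$ is exactly a corner of a smaller free product, and improved his factoriality results. Fima and Vaes \cite{FV} constructed $M$ directly in the tracial case, by defining left and right stable unitaries on a Fock space of relative tensor products; Fima and Freslon \cite{FF} treated graphs of von Neumann algebras and their modular theory in the same spirit. More recently, Gao, Kunnawalkam Elayavalli and Patchell, with Tan \cite{GKPTan} and with Teryoshin \cite{GKPTer}, realized HNN extensions by trace- or state-preserving maps as unital subalgebras of amalgamated free products. All these constructions thus involve a Fock space, either directly or through a free product.

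Our approach rests on two observations. First, no formula for $u(\theta)$ is needed. In a representation of $N$ of large multiplicity, \emph{any} unitary that implements $\theta^{-1}$ and carries the complement of one Jones projection onto the other will do, and the uniqueness of representations of large multiplicity supplies one. Second, $u(\theta)$ conjugates the expectation of $M$ onto $\theta(D)$ to that onto $D$. This identity needs only one cancellation to check. It gives the faithfulness of the expectation onto $N$ without any construction of the commutant, it gives the modular formula, and it replaces the analytic elements in the proof of (II).

Several ideas are borrowed. The word argument in \S3 is Klein's ping-pong (see \cite[Chap.~III, \S12]{LS}). Hasegawa \cite{H} showed that projections with $pap=E(a)p$ detect reduced amalgamated free products of $C^*$-algebras, and projections onto the words with a prescribed beginning are used for HNN extensions in \cite{GKPTer}. The averaging in Lemma \ref{L:average} is that of Popa \cite[Lemma 2.1]{P} and Ueda \cite[Proposition 5]{U03}, \cite[Proposition 5.1]{U05}, and goes back to Murray and von Neumann \cite{MvN}. For the use of a separate unitary for each of $D$ and $\theta(D)$ in Theorem \ref{T:commutant}, compare \cite{U08}.

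The article is arranged as follows. In \S2 we fix notation and prove two short lemmas, and in \S3 we prove (I). The modular automorphisms and the continuous core are described in \S4. In \S5 we prove (II), independently of \S4, and deduce the formulas of \cite[Corollary 5.3]{U05} for centers and central sequences. The examples and the $C^*$-algebras of \cite[\S\S6--7]{U05} will not be discussed.

\section{Preliminaries on Words and Representations}

Let $N$ be a $\sigma$-finite von Neumann algebra, $D$ a von Neumann subalgebra, and $\Theta$ an at most countable family of injective normal unital $*$-homomorphisms $\theta:D\to N$. Faithful normal conditional expectations $E^N_D:N\to D$ and $E^N_{\theta(D)}:N\to\theta(D)$ are given.

It is convenient to treat a unitary and its inverse alike. Let $S:=\{\theta,\bar\theta:\theta\in\Theta\}$, where the $\bar\theta$'s are new symbols and $\bar{\bar\theta}:=\theta$, and put
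\[
(D_\theta,E_\theta,\alpha_\theta):=\big(D,E^N_D,\theta^{-1}\big),\qquad
(D_{\bar\theta},E_{\bar\theta},\alpha_{\bar\theta}):=\big(\theta(D),E^N_{\theta(D)},\theta\big).
\]
Thus $\alpha_s:D_{\bar s}\to D_s$ is an isomorphism with inverse $\alpha_{\bar s}$. If $u(\theta)$, $\theta\in\Theta$, are unitaries in a von Neumann algebra $M\supseteq N$, we write $u_\theta:=u(\theta)$ and $u_{\bar\theta}:=u(\theta)^*$.

\begin{definition}
{\rm A word
\begin{equation}\label{E:word}
w=n_0u_{s_1}n_1\cdots u_{s_\ell}n_\ell\qquad(\ell\geq1,\ n_j\in N,\ s_j\in S)
\end{equation}
has \emph{length} $\ell$. It is \emph{reduced} if $n_j\in\Ker E_{s_{j+1}}$ whenever $1\leq j<\ell$ and $s_{j+1}=\bar s_j$. It \emph{starts with} $u_s$ if $n_0=1$ and $s_1=s$. Given a conditional expectation $E:M\to N$, Ueda's two conditions are:
\begin{itemize}
\item[(A)] $u_sdu_s^*=\alpha_s(d)$ for all $s\in S$ and $d\in D_{\bar s}$;
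\item[(M)] $E(w)=0$ for all reduced words $w$.
\end{itemize}}
\end{definition}

In \cite{U05} one takes $n_0=n_\ell=1$, which does not affect (M). Under (A) we have
\begin{equation}\label{E:cancel}
u_{\bar s}nu_s=\alpha_{\bar s}(E_s(n))+u_{\bar s}\big(n-E_s(n)\big)u_s,\qquad n\in N.
\end{equation}
By induction on the length, the $*$-algebra $\mathcal A$ generated by $N$ and the $u_s$'s is therefore spanned by $N$ and the reduced words.

\begin{lemma}\label{L:key}
Let $M$ be generated by $N$ and unitaries satisfying {\rm (A)}, and let $E:M\to N$ be a normal, possibly non-faithful, conditional expectation satisfying {\rm (M)}. Put $F_s:=E_s\circ E$. Then
\[
F_s(u_sxu_s^*)=\alpha_s(F_{\bar s}(x)),\qquad x\in M,\ s\in S.
\]
\end{lemma}

\begin{proof}
With $y=xu_s^*$, the claim reads $F_s(u_sy)=\alpha_s(F_{\bar s}(yu_s))$. By normality we may assume that $y$ lies in $N$ or is a reduced word. Unless $y=au_{\bar s}b$ with $a,b\in N$, each of $u_sy$ and $yu_s$ is a reduced word or, by \eqref{E:cancel}, a sum of two, and both sides vanish. If $y=au_{\bar s}b$, then
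\[
E(u_sy)=\alpha_s(E_{\bar s}(a))\,b,\qquad E(yu_s)=a\,\alpha_{\bar s}(E_s(b)),
\]
and both sides equal $\alpha_s(E_{\bar s}(a))E_s(b)$.
\end{proof}

The second lemma is well known. For a cardinal $\kappa$, let $\kappa\pi$ denote the direct sum of $\kappa$ copies of a representation $\pi$.

\begin{lemma}\label{L:mult}
Let $\kappa$ be an infinite cardinal, and let $\pi_1,\pi_2$ be faithful normal unital representations of a von Neumann algebra on Hilbert spaces of dimension at most $\kappa$. Then $\kappa\pi_1$ and $\kappa\pi_2$ are unitarily equivalent.
\end{lemma}

\begin{proof}
Decompose $\pi_1$ into at most $\kappa$ cyclic representations. Every normal state is a countable sum of vector functionals of $\pi_2$, so each summand embeds in $\aleph_0\pi_2$. Hence $\kappa\pi_1$ embeds in $\kappa\pi_2$, and conversely by symmetry. Apply the Schr\"oder--Bernstein theorem for projections in the commutant of $\kappa\pi_1\oplus\kappa\pi_2$.
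\end{proof}

\section{Construction and Characterization}

\begin{theorem}\label{T:exist}
There are a von Neumann algebra $M\supseteq N$, generated by $N$ and unitaries $u(\theta)$, $\theta\in\Theta$, and a faithful normal conditional expectation $E:M\to N$ such that {\rm (A)} and {\rm (M)} hold. Between any two such systems there is a unique normal $*$-isomorphism that fixes $N$ pointwise and matches the $u(\theta)$'s, and it intertwines the expectations.
\end{theorem}

\begin{proof}
\emph{The unitaries.} For $s\in S$, let $L_s$ be the GNS space of an $E_s$-invariant faithful normal state on $N$, and let $e_s$ be the Jones projection onto the closure of $D_s$ in $L_s$. Recall that $e_s$ commutes with $D_s$, that $D_s$ acts faithfully on $e_sL_s$, and that $e_sne_s=E_s(n)e_s$. Let $L_0$ carry any faithful normal unital representation of $N$, and let $N$ act diagonally on
\[
\mathcal H:=L\otimes\ell^2(\kappa),\qquad L:=L_0\oplus\bigoplus_{s\in S}L_s,
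\]
where $\kappa\geq\dim L$ is infinite. Let $e$ and $p_s$ be the projections onto $L_0\otimes\ell^2(\kappa)$ and $e_sL_s\otimes\ell^2(\kappa)$. Then $e\in N'$, $p_s\in D_s'$, and
\begin{equation}\label{E:proj}
ep_s=0,\qquad p_snp_t=\delta_{s,t}E_s(n)p_s\qquad(n\in N,\ s,t\in S).
\end{equation}
The representations of $D_s$ on $p_s\mathcal H$ and on $(1-p_s)\mathcal H$ are both $\kappa$-fold multiples of faithful normal representations on subspaces of $L$. So for $\theta\in\Theta$, Lemma \ref{L:mult} provides unitaries
\[
(1-p_{\bar\theta})\mathcal H\to p_\theta\mathcal H,\qquad p_{\bar\theta}\mathcal H\to(1-p_\theta)\mathcal H
\]
that intertwine $\theta(d)$ with $d$ for all $d\in D$. Let $u(\theta)$ be their direct sum. Then (A) holds, and
\begin{equation}\label{E:pingpong}
u_s(1-p_{\bar s})\mathcal H=p_s\mathcal H,\qquad s\in S.
\end{equation}

\emph{The expectation.} Apply a reduced word \eqref{E:word} to $e\mathcal H$, one letter at a time. First, $n_\ell e\mathcal H\subseteq e\mathcal H\subseteq(1-p_{\bar s_\ell})\mathcal H$, which $u_{s_\ell}$ maps into $p_{s_\ell}\mathcal H$. For $1\leq j<\ell$, reducedness and \eqref{E:proj} give $p_{\bar s_j}n_jp_{s_{j+1}}=0$, so by \eqref{E:pingpong} the operator $u_{s_j}n_j$ maps $p_{s_{j+1}}\mathcal H$ into $p_{s_j}\mathcal H$. Thus $we\mathcal H\subseteq n_0p_{s_1}\mathcal H$, and $ewe=0$.

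Restrict all operators to the closed span $\mathcal K$ of $\mathcal Ae\mathcal H$, and let $M$ be the von Neumann algebra generated by $\mathcal A$ on $\mathcal K$. Since $N$ acts faithfully on $e\mathcal H\subseteq\mathcal K$, we may regard $N$ as a subalgebra of $M$. We have just seen that $e\mathcal Ae=Ne$, and hence $eMe=Ne$. Therefore
\[
E(x)e:=exe,\qquad x\in M,
\]
defines a normal conditional expectation $E:M\to N$ satisfying (M).

\emph{Faithfulness.} Let $I:=\{x\in M:E(x^*x)=0\}=\{x\in M:xe=0\}$. Since $e$ commutes with $N$, we have $IN\subseteq I$. If $x\in I$, then $F_s(u_sx^*xu_s^*)=0$ by Lemma \ref{L:key}, so $xu_s^*\in I$ because $E_s$ is faithful. Hence $I\mathcal A\subseteq I$. Every $x\in I$ thus vanishes on $\mathcal Ae\mathcal H$, so $I=\{0\}$.

\emph{Uniqueness.} By \eqref{E:cancel} and (M), the value of $E$ on any word is computed from the initial data alone. Fix a faithful normal state $\rho$ on $N$. For two systems, the faithful normal states $\rho\circ E$ then agree on corresponding words. Matching the words therefore defines a unitary between their GNS spaces, and it intertwines corresponding generators. It implements the desired isomorphism, which intertwines the expectations on words and hence everywhere.
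\end{proof}

From now on, $(M,E)$ denotes this system, the \emph{reduced HNN extension} of $N$ by $\Theta$.

\section{Modular Theory}

Fix a faithful normal semifinite weight $\psi$ on $D$. Define weights on $N$ by $\psi_\theta:=\psi\circ E^N_D$ and $\psi_{\bar\theta}:=\psi\circ\theta^{-1}\circ E^N_{\theta(D)}$. Lemma \ref{L:key} gives
\begin{equation}\label{E:weights}
\psi_\theta\circ E\big(u(\theta)xu(\theta)^*\big)=\psi_{\bar\theta}\circ E(x),\qquad x\in M_+.
\end{equation}

\begin{theorem}\label{T:modular}
{\rm (\cite[Theorem 4.1]{U05})} For $\theta\in\Theta$ and $t\in\mathbf R$,
\[
\sigma_t^{\psi_\theta\circ E}(u(\theta))=u(\theta)\,[D\psi_{\bar\theta}:D\psi_\theta]_t.
\]
\end{theorem}

\begin{proof}
Combine \eqref{E:weights} with two standard properties of Connes' cocycle \cite[Chaps.~VIII, IX]{T}: for a unitary $u$ and faithful normal semifinite weights $\Psi$ on $M$ and $\phi,\phi'$ on $N$,
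\[
[D\Psi(u\,\cdot\,u^*):D\Psi]_t=u^*\sigma_t^\Psi(u),\qquad
[D\phi'\circ E:D\phi\circ E]_t=[D\phi':D\phi]_t.\qedhere
\]
\end{proof}

Let $\widetilde M$ be the continuous core of $M$, with its canonical unitaries $\lambda_s(t):=(\psi_s\circ E)^{it}$; see \cite[Chap.~XII, \S6]{T}. For each $s$, the cores $\widetilde N$ and $\widetilde D_s$ are the $\sigma$-weakly closed spans of the sets $N\lambda_s(t)$ and $D_s\lambda_s(t)$, $t\in\mathbf R$, respectively. The maps $E$ and $E_s$ extend canonically to faithful normal conditional expectations $\widetilde E:\widetilde M\to\widetilde N$ and $\widetilde E_s:\widetilde N\to\widetilde D_s$, and $\theta$ extends to $\widetilde\theta:\widetilde D\to\widetilde N$ with $\widetilde\theta(\lambda_\theta(t))=\lambda_{\bar\theta}(t)$. Theorem \ref{T:modular} says that
\begin{equation}\label{E:core}
\lambda_s(t)u_s=u_s\lambda_{\bar s}(t).
\end{equation}

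\begin{corollary}\label{C:core}
{\rm (\cite[Theorem 4.5]{U05})} The pair $(\widetilde M,\widetilde E)$, with the same unitaries $u(\theta)$, is the reduced HNN extension of $\widetilde N$ by the $\widetilde\theta$'s with respect to the $\widetilde E_s$'s.
\end{corollary}

\begin{proof}
Generation is clear, and (A) follows from \eqref{E:core}. To verify (M), take a reduced word $u_{s_1}x_1\cdots u_{s_\ell}x_\ell$ with $x_j\in\widetilde N$. Note that $\Ker\widetilde E_s$ is the $\sigma$-weakly closed span of the sets $(\Ker E_s)\lambda_s(t)$. So if $\ell\geq2$, linearity and normality let us assume that $x_1=n\lambda_{s_2}(t)$ with $n\in N$, where $n\in\Ker E_{s_2}$ if $s_2=\bar s_1$. By \eqref{E:core}, we may replace $x_1$ by $n$ and $x_2$ by $\lambda_{\bar s_2}(t)x_2$. The word stays reduced because $\lambda_{\bar s_2}(t)\in\widetilde D_{\bar s_2}$. Treating $x_2,\dots,x_{\ell-1}$ in turn, we arrive at $wx$ with $w$ a reduced word in $M$ and $x\in\widetilde N$. Finally, $\widetilde E(wx)=E(w)x=0$.
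\end{proof}

\section{Factoriality and Central Sequences}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultrapower $M^\omega$ is the algebra of those bounded sequences in $M$ that multiply $\mathcal I_\omega$ into itself on both sides, modulo $\mathcal I_\omega$. Here $\mathcal I_\omega$ consists of the bounded sequences tending $\sigma$-strongly$^*$ to $0$ along $\omega$. Applied termwise, $E$ gives a conditional expectation $E^\omega:M^\omega\to N^\omega$, and a faithful normal state on $M$ gives a faithful normal state on $M^\omega$; see \cite[Chap.~5]{O}.

We regard the standard Hilbert space $L^2(M)$ as an $M$-bimodule \cite[Chap.~IX]{T}. For a faithful normal state $\rho$ on $N$, let $\xi_\rho$ be the vector in the natural cone that implements $\rho\circ E$. The subspace $L^2(N)=\overline{N\xi_\rho}=\overline{\xi_\rho N}$ does not depend on $\rho$, and $v\xi_\rho=\xi_\rho v$ for $v$ in the centralizer $N_\rho$.

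Let $\mathcal W_s$ be the span of the reduced words starting with $u_s$, and let $P_s$ be the projection onto $\overline{\mathcal W_s\xi_\rho}$. Since $\mathcal W_sN=\mathcal W_s$, this subspace is the closed span of $\mathcal W_sL^2(N)$. So $P_s$ does not depend on $\rho$, and it commutes with the right action of $N$. If $a$ is a reduced word starting with $u_s$ and $u_{\bar s}w$ is reduced, then $a^*w$ is reduced. Hence, by (M),
\begin{equation}\label{E:orth}
P_sw\xi_\rho=0\quad\text{whenever $u_{\bar s}w$ is a reduced word.}
\end{equation}
In particular, $P_s$ vanishes on $L^2(N)$, and $P_snP_s=0$ for $n\in\Ker E_s$.

\begin{lemma}\label{L:average}
Let $\rho$ be a faithful normal state on $N$, and let $v\in N_\rho$ be a unitary with $E_s(v^j)=0$ for all $j\neq0$. If $(x_k)$ represents an element of $\{v\}'\cap M^\omega$, then $\lim_{k\to\omega}\|P_sx_k\eta\|=0$ for every $\eta\in L^2(N)$.
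\end{lemma}

\begin{proof}
Put $c:=\lim_{k\to\omega}\|P_sx_k\xi_\rho\|$. For each $j$,
\[
\|v^jP_sv^{-j}x_k\xi_\rho\|=\|P_sv^{-j}x_k\xi_\rho v^j\|=\|P_sv^{-j}x_kv^j\xi_\rho\|\longrightarrow c\qquad(k\to\omega).
\]
The projections $v^jP_sv^{-j}$ are mutually orthogonal by \eqref{E:orth}. Thus $mc^2\leq\sup_k\|x_k\|^2$ for all $m\in\mathbb N$, and $c=0$. The assertion follows for $\eta\in\xi_\rho N$ because $P_sx_k$ commutes with the right action of $N$, and then for all $\eta\in L^2(N)$ by density.
\end{proof}

Now fix $\theta\in\Theta$, put $u:=u(\theta)$, and abbreviate the indices $\theta,\bar\theta$ to $+,-$. Choose a faithful normal state $\psi$ on $D$, and let $\xi_+$ and $\xi_-$ be the vectors $\xi_\rho$ for $\rho=\psi\circ E^N_D$ and $\rho=\psi\circ\theta^{-1}\circ E^N_{\theta(D)}$, respectively. By Lemma \ref{L:key},
\begin{equation}\label{E:right}
(y\xi_-\,|\,z\xi_-)=(yu^*\xi_+\,|\,zu^*\xi_+),\qquad y,z\in M.
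\end{equation}
Right multiplication by $u^*$ is thus isometric, provided that the state is changed along with it.

\begin{proposition}\label{P:ineq}
For every $x\in M$,
\[
\|(x-E(x))\xi_-\|\leq\|P_-x\xi_-\|+\|P_+x\xi_+\|+\|[u,x]\xi_-\|.
\]
\end{proposition}

\begin{proof}
Both sides are $\sigma$-strongly continuous, so we may assume that $x\in\mathcal A$. Then
\[
x=E(x)+a+b,
\]
where $a\in\mathcal W_-$ and $b$ is a sum of reduced words $w$ for which $uw$ is reduced. Indeed, only a reduced word $n_0u^*n_1\cdots$ can fail to be of the latter kind. For such a word, write $n_0=\theta(d)+n_0^\circ$ with $d\in D$ and $n_0^\circ\in\Ker E_-$, and note that $\theta(d)u^*n_1\cdots=u^*dn_1\cdots\in\mathcal W_-$.

By \eqref{E:orth}, $a\xi_-=P_-x\xi_-$, and $b\xi_-$ is orthogonal to $a\xi_-$. It is also orthogonal to $E(x)\xi_-$ by (M). Using \eqref{E:right}, we obtain
\[
\|b\xi_-\|^2=(ux\xi_-\,|\,ub\xi_-)=([u,x]\xi_-\,|\,ub\xi_-)+(x\xi_+\,|\,ubu^*\xi_+).
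\]
Now $ub$ is a sum of reduced words of length at least $2$ starting with $u$. On multiplying such a word by $u^*$ on the right, \eqref{E:cancel} can cancel only its last unitary letter, so $ubu^*\in\mathcal W_+$. We may therefore replace $x\xi_+$ by $P_+x\xi_+$ in the last inner product. Since $\|ubu^*\xi_+\|=\|ub\xi_-\|=\|b\xi_-\|$, this gives $\|b\xi_-\|\leq\|[u,x]\xi_-\|+\|P_+x\xi_+\|$, as required.
\end{proof}

\begin{theorem}\label{T:commutant}
Let $\rho_\pm$ be faithful normal states on $N$, and let $v_\pm\in N_{\rho_\pm}$ be unitaries such that
\[
E^N_D(v_+^j)=E^N_{\theta(D)}(v_-^j)=0\quad\text{for all }j\neq0.
\]
Then
\[
\{v_+,v_-,u(\theta)\}'\cap M^\omega\subseteq N^\omega,\qquad
\{v_+,v_-,u(\theta)\}'\cap M\subseteq N.
\]
\end{theorem}

\begin{proof}
Let $(x_k)$ represent an element $x$ of the first relative commutant, and apply Proposition \ref{P:ineq} to $x_k$. Along $\omega$, the first two terms on the right tend to $0$ by Lemma \ref{L:average}, and so does the third because $[u,x]=0$. Since $\xi_-$ induces a faithful state on $M^\omega$, we get $x=E^\omega(x)\in N^\omega$. For a constant sequence this reads $x=E(x)$.
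\end{proof}

\begin{remark}
{\rm Theorem 5.2 of \cite{U05} assumes faithful normal states $\varphi,\varphi_\theta$ on $D$, a unitary $v\in N_{\varphi\circ E^N_D}$ with $E^N_D(v^j)=E^N_{\theta(D)}(v^j)=0$, and a unitary $v_\theta\in N_{\varphi_\theta\circ\theta^{-1}\circ E^N_{\theta(D)}}$ with $E^N_{\theta(D)}(v_\theta^j)=0$, for all $j\neq0$. Its conclusions are the two inclusions above with $v_+=v_-=v$. They follow on taking $\rho_+=\rho_-=\varphi\circ E^N_D$; neither $v_\theta$ nor $\varphi_\theta$ is used.}
\end{remark}

\begin{corollary}
Let $\Theta=\{\theta\}$. Under the hypothesis of Theorem \ref{T:commutant},
\begin{align*}
\mathcal Z(M)&=\{x\in D\cap\theta(D)\cap N':\theta(x)=x\},\\
M'\cap M^\omega&=\{x\in D^\omega\cap\theta^\omega(D^\omega)\cap N':\theta^\omega(x)=x\},\\
\mathcal Z(\widetilde M)&=\{x\in\widetilde D\cap\widetilde\theta(\widetilde D)\cap\widetilde N':\widetilde\theta(x)=x\}.
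\end{align*}
In particular, $M$ is a factor if $N$ is, and the flow of weights of $M$ is a factor flow of that of $N$.
\end{corollary}

\begin{proof}
The inclusions $\supseteq$ follow from (A). Let $x\in M'\cap M^\omega$, so that $x\in N^\omega$. By \eqref{E:cancel}, $E(u^*nu)=\theta(E^N_D(n))$ for $n\in N$. Hence $x=E^\omega(u^*xu)=\theta^\omega(d)$ with $d:=(E^N_D)^\omega(x)\in D^\omega$, and then $x=uxu^*=d$. This proves the second formula, and the same computation in $M$ proves the first.

For the third formula, apply the first to the HNN extension $\widetilde M$ of Corollary \ref{C:core}. Its hypothesis holds with the same $v_\pm$. Indeed, $\widetilde E_\pm$ extends $E_\pm$. Moreover, in the realization $\widetilde N=N\rtimes_{\sigma^{\rho_\pm}}\mathbf R\subseteq N\,\bar\otimes\,B(L^2(\mathbf R))$, the unitary $v_\pm$ becomes $v_\pm\otimes1$. So it centralizes the restriction of $\rho_\pm\otimes\mu$ to $\widetilde N$, for any faithful normal state $\mu$ on $B(L^2(\mathbf R))$.

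The last assertions follow from $\mathcal Z(M)\subseteq\mathcal Z(N)$ and $\mathcal Z(\widetilde M)\subseteq\mathcal Z(\widetilde N)$, since the dual action on $\widetilde M$ restricts to that on $\widetilde N$.
\end{proof}

\end{document}
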